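\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\sfe}{\mathsf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\astar}{\alpha^{\star}}

\title{Random-order Contention Resolution via Edge-dependent Selection:\\
Tightness for General Graphs under Vertex Arrivals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal selectability of a Random-order Contention Resolution Scheme (RCRS) for matchings under vertex arrivals. Every graph admits a $(1+\sfe^{-2})/2\approx0.567$-selectable RCRS, and this guarantee can be attained to within any $\eps>0$ in polynomial time. It matches the upper bound of Fu, Tang, Wu, Wu and Zhang. MacRury and Ma reached this constant on bipartite graphs, but their guarantee for general graphs was $0.535$. Our scheme selects different edges on different schedules. Edges of large value are postponed, and the capacity they release is used to serve early the edges that lie on short odd cycles. By known reductions, the result also raises the guarantees for prophet secretary matching, query-commit matching and price-of-information matching on general weighted graphs from $0.535$ to $0.567$.
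\end{abstract}

\section{Introduction}

In a prophet inequality for matchings, the edges of a known graph $G=(V,E)$ have random weights that are revealed over time. An online algorithm builds a matching through irrevocable decisions, and it is compared with the expected weight of the best matching in hindsight. A standard route to such a guarantee is to compute the probability $x_e$ that the benchmark uses edge $e$, and then to round the vector $(x_e)_{e\in E}$ online. This vector is a \textit{fractional matching}, meaning that it is nonnegative and
\begin{equation}\label{eq:degree}
\sum_{e\ni v}x_e\le1\qquad\forall v\in V.
\end{equation}
The rounding is done by an online contention resolution scheme \cite{FSZ21}.

\textbf{Vertex arrivals.} We use the model of Ezra, Feldman, Gravin and Tang \cite{EFGT22}. When a vertex $v$ arrives, at most one of the edges joining it to earlier vertices becomes \textit{active}. Edge $uv$ does so with probability $x_{uv}$, independently of the past. The scheme knows $G$ and $(x_e)_{e\in E}$. It must decide at once whether to select the active edge, and the selected edges must form a matching. It is \textit{$\alpha$-selectable} if it selects every edge $e$ with probability at least $\alpha x_e$. For adversarial arrival orders, the optimal value of $\alpha$ is $1/2$ \cite{EFGT22}.

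\textbf{Random order.} When the order of the vertices is uniformly random, the scheme is called a \textit{Random-order Contention Resolution Scheme (RCRS)}. Fu, Tang, Wu, Wu and Zhang \cite{FTWWZ21} gave an $8/15$-selectable RCRS. They also showed, using large complete graphs, that no RCRS can beat
\[
\astar:=\frac{1+\sfe^{-2}}2\approx0.5677.
\]
MacRury and Ma \cite{MM24} proved that $\astar$ is the exact answer on bipartite graphs. They obtained guarantees that tend to $\astar$ as the length of the shortest odd cycle grows, including $0.563$ for triangle-free graphs. For general graphs they obtained $0.535$ by a separate algorithm. To our knowledge this has remained the best bound, and it was open whether short odd cycles lower the optimal selectability.

\subsection{Results for General Graphs}

We show that they do not.

\begin{theorem}\label{thm:main}
For every graph $G$ and every fractional matching $(x_e)_{e\in E}$, there is an $\astar$-selectable RCRS under vertex arrivals. Moreover, for each $0<\eps<1$, there is an $(\astar-\eps)$-selectable RCRS whose runtime is polynomial in the input size and $1/\eps$.
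\end{theorem}

Theorem~\ref{thm:main} is \textit{tight}, by the upper bound of \cite{FTWWZ21}. Since that bound also holds on bipartite graphs \cite{MM24}, the optimal selectability is $\astar$ for every class of graphs that contains the bipartite ones.

An $\alpha$-selectable RCRS for vertex arrivals yields an $\alpha$-competitive algorithm for prophet secretary matching under vertex arrivals \cite{EFGT22,FTWWZ21}. It also yields $\alpha$-approximation algorithms for query-commit matching and price-of-information matching \cite{FTWWZ21}. Applying these reductions gives the following.

\begin{corollary}
On general edge-weighted graphs, each of these three problems admits a guarantee of $\astar-\eps$, for every $\eps>0$.
\end{corollary}

Our tightness claim concerns contention resolution only. We do not claim that $\astar$ is optimal for the three applications.

\subsection{Techniques for General Graphs}\label{sec:techniques}

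We give an informal outline here. Let the vertices arrive at independent uniform times in $[0,1]$, and write $x_em_e(t)$ for the probability that $e$ is selected by time $t$.

\textbf{Exact selection and its difficulty.} Our starting point is the method of \cite{MM24}: prescribe $m_e(t)$ in advance, and reject active edges at the rate needed to follow the prescription. For $e=uv$, this is possible as long as $m_e'(t)\le A_e(t)$. Here the \textit{availability} $A_e(t)$ is the probability that $u$ is present and unmatched at time $t$ when $v$ has not yet arrived, plus the symmetric term. If conditioning on the absence of a vertex had no effect, then we could give all edges the common schedule $R$ that solves $R'=2t-2R$ with $R(0)=0$. This schedule ends at $R(1)=\astar$.

The conditioning has two effects. The absence of $v$ helps $u$ to stay unmatched, because $v$ cannot take it. This is a gain of order $x_e$. It also leaves a common neighbor $w$ unmatched more often, and $w$ may then take $u$. Together with the contribution of longer odd cycles, this is a loss of order
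\[
L_e\approx\sum_wx_{uw}x_{vw}.
\]
The analysis in \cite{MM24} discards the gain and charges every edge for a worst-case loss. Keeping the gain is not enough by itself, since $x_e$ can be arbitrarily small while $L_e$ is a constant.

\textbf{Edge-dependent schedules.} We instead let edge $e$ follow the positive part of
\[
R(t)-x_eH(t)+L_eK(t),
\]
where $H,K\ge0$ vanish at $t=1$. The term $-x_eH$ postpones the edge, which uses its gain to catch up by time $1$. Postponing all edges at $u$ raises the probability that $u$ is unmatched by about $H(t)\sum_wx_{uw}^2$. The term $L_eK$ lets $e$ get ahead before its loss becomes large. The first term can pay for the second because $x_{uw}x_{vw}\le(x_{uw}^2+x_{vw}^2)/2$. In other words, an edge suffers a large loss only if its endpoints have a comparable amount of capacity to release.

\textbf{Applying the coupling twice.} To bound the gain and the loss, we compare the runs with and without a vertex. They differ along an alternating path, which is the flipping sequence of \cite{MM24}. Paths with two edges dominate, and bounding them by arrival orders alone is too lossy for our purposes. We therefore apply the coupling a second time, to the first edge of the path. The resulting error is absorbed by the postponement of the edges involved. What remains is a short list of inequalities in the single variable $t$.

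\subsection{Further Discussion of Related Work}

\textbf{Edge arrivals.} Lee and Singla \cite{LS18} gave a tight $(1-1/\sfe)$-selectable RCRS for choosing one element. For matchings with independent edges arriving in random order, see \cite{PRSW22,MMG23}, and see \cite{MMN24} for vanishing edge values. The scheme of \cite{PRSW22} also adapts its treatment of an edge to the contention around it. MacRury, Nuti and Vondr\'ak \cite{MNV26} recently gave a $(1-\sfe^{-k})/k$-selectable RCRS for $k$-matchoids, which include matchings when $k=2$.

\textbf{Query-commit matching.} Better ratios are known for edge-weighted \textit{bipartite} graphs, namely $0.641$ \cite{CHLT25} and recently $0.698$ \cite{PT26}. These results do not cover general graphs.

\textbf{Exact selection and sampling.} Exact selection was used for adversarial orders in \cite{EFGT22} and carried over to continuous time in \cite{MM24}. Estimating the required probabilities by simulation goes back at least to \cite{Ma14,AGM15}. Repeated deletion of vertices also appears in the analysis of \cite{FTWWZ21}. Our contribution is the edge-dependent schedule and the proof that it can be followed.

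\section{Notation and Preliminaries}

Fix $G=(V,E)$ and a fractional matching. We may assume $x_e>0$ for all $e\in E$, and we put $x_{uv}=0$ when $uv\notin E$. As in \cite{MM24}, each vertex $v$ independently draws a uniform arrival time $Y_v\in[0,1]$ and a choice $F_v$, where $\bP[F_v=u]=x_{uv}$ and $v$ chooses nobody with the remaining probability. An edge arrives with its later endpoint, and it is active if the later endpoint chooses the earlier one. A scheme that sees only the order can generate the times itself, by sorting $|V|$ uniform samples. For a function $f$ on $[0,1]$, we write
\[
\bar f(t):=\int_0^tf(y)\,dy.
\]

Our schemes are specified by \textit{attenuation functions} $\pi_e:[0,1]\to[0,1]$. When an active edge $e$ arrives at time $t$, it \textit{survives} independently with probability $\pi_e(t)$. A surviving edge is selected if its earlier endpoint is unmatched. For $T\subseteq V$, the \textit{run on $G-T$} ignores the vertices in $T$, and otherwise uses the same functions and the same randomness.

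Let $s_u^T(t)$ be the probability that $u$ has arrived and is unmatched at time $t$ in the run on $G-T$. If $Y_v=y$, then up to time $y$ this run agrees with the run in which $v$ is also deleted. Hence an edge $e=uv$ of $G-T$ is selected by time $t$ with probability $x_em_e^T(t)$, where
\begin{equation}\label{eq:m}
m_e^T(t):=\int_0^t\pi_e(y)\bigl(s_u^{T\cup\{v\}}(y)+s_v^{T\cup\{u\}}(y)\bigr)\,dy .
\end{equation}
We omit $T$ when it is empty, write $w$ for $\{w\}$, and take $m^T_{uv}=0$ for non-edges. The availability of $e=uv$ is
\[
A_e(t):=s_u^v(t)+s_v^u(t),\qquad\text{so that}\qquad m_e'(t)=\pi_e(t)A_e(t).
\]
We have $0\le s_u^T(t)\le t$ and $s_u^T(t)=t-\sum_{w\notin T}x_{uw}m_{uw}^T(t)$. By \eqref{eq:degree} and \eqref{eq:m}, each $s_u^T$ is therefore $1$-Lipschitz. Thus $A_e$ is $2$-Lipschitz and at most $2$.

\subsection{Selection Functions for General Graphs}

For distinct $u,v$ and even $k\ge2$, let $P_k(uv)$ be the sum of $\prod_{i=1}^kx_{z_{i-1}z_i}$ over all walks $u=z_0,z_1,\dots,z_k=v$ whose interior vertices avoid $u$ and $v$. These sums can be computed by matrix multiplication. Define
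\[
L_{uv}:=P_2(uv)+\sum_{\substack{4\le k\le|V|\\k\text{ even}}}\lambda_kP_k(uv),\qquad
\lambda_k:=\frac{28}{3(k+1)!},\qquad\Lambda:=1.08 .
\]
The $\lambda_k$ here sum to at most $\frac{28}3(\sinh1-\frac76)<0.08=\Lambda-1$. Lemma~\ref{lem:walks} will show that $L_{uv}\le0.52$.

Let $\tau:=4/9$, and define on $[0,1]$
\begin{gather*}
R(t):=t-\frac{1-\sfe^{-2t}}2,\qquad
g(t):=R(t)-\bar R(t)-\frac{t^4}{19},\qquad
H(t):=2\int_t^1g(y)\,dy,\\
K(t):=\begin{cases}\frac{81}{160}t^3&t\le\tau,\\[2pt]\frac6{25}(1-t)(3t-1)&t>\tau.\end{cases}
\end{gather*}
The function $K$ is continuous, and $K'(\tau)$ denotes its left derivative. The \textit{selection function} of edge $e$ is
\[
Q_e:=\max\{\Phi_e,0\},\qquad\text{where}\quad\Phi_e:=R-x_eH+L_eK.
\]

The analysis uses five more functions:
\begin{gather*}
\psi(z):=\min\Bigl\{z,\frac9{16}\Bigr\},\qquad
D(t):=\begin{cases}\frac53R(t)&t\le\tau,\\H(t)&t>\tau,\end{cases}\\
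W(t):=\frac{t^4}{12},\qquad
\ell(t):=\bar R(t)+\frac{t^4}{180}+\frac{\bar K(t)}3,\qquad
d(t):=W(t)+\frac{\bar K(t)}2 .
\end{gather*}
We will see that edge $e$ is postponed by at least $\psi(x_e)D$ and loses at most $2L_e\ell$. The following facts do not involve the graph, and we prove them in Appendix~\ref{app}.

\begin{proposition}\label{prop:analytic}
The following hold on $[0,1]$.
\begin{enumerate}
\item[(a)] $0\le D\le H$, \ $\frac9{16}D\le R$, \ $0\le K\le0.51t^3$, \ and \ $\bar R\ge\frac3{14}t^3$.
\item[(b)] $D\ge\Lambda K$ \ and \ $D\ge\Lambda(K+K'/2+\ell)$.
\item[(c)] $\bar D-W\ge d/3$ \ and \ $\bar R+\bar D-\Lambda K/4\ge3d$.
\item[(d)] If $0\le x\le1$ and $0\le L\le0.52$, then $R-xH+LK$ is nondecreasing. If also $x>9/16$, then it is negative at $t=2/5$.
\end{enumerate}
\end{proposition}

In particular, $Q_e$ is nondecreasing, with $Q_e(0)=0$ and $Q_e(1)=R(1)=\astar$. Part (a) also gives
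\begin{equation}\label{eq:Qupper}
Q_e\le R-\psi(x_e)D+L_eK,
\end{equation}
because the right-hand side is nonnegative and at least $\Phi_e$.

\section{General Framework for Proving Theorem~\ref{thm:main}}

Call the attenuation functions \textit{admissible} if every edge $f$ satisfies
\begin{enumerate}
\item $m_f(t)\le Q_f(t)$ for all $t\in[0,1]$;
\item $\pi_f=0$ on $[0,2/5]$ if $x_f>9/16$.
\end{enumerate}
Both conditions only limit how much is selected, so they are easy to enforce. The core of the paper is that they leave every edge enough room to follow its selection function.

\begin{lemma}[Availability]\label{lem:key}
If the attenuation functions are admissible, then $A_e(t)\ge\Phi_e'(t)$ for all $e\in E$ and $t\in[0,1]$.
\end{lemma}

We defer the proof to Section~\ref{sec:key} and first deduce the theorem, using discretization and sampling in the manner of \cite{MM24}. Set
\[
N:=\lceil10/\eps\rceil,\qquad\delta:=1/N,\qquad t_j:=j\delta,\qquad S:=\lceil2N^2\ln(2|E|N^2)\rceil.
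\]
Let $\mu_{e,0}:=0$. For $1\le j<N$, let $\mu_{e,j}\ge0$ be a rational number obtained by rounding $N(Q_e(t_j)-Q_e(t_{j-1}))$ down by at most $\delta$. Thus the algorithm aims to follow $Q_e$ with a lag of one phase.

\begin{algorithm}[H]
\caption{RCRS with edge-dependent selection}\label{alg}
\begin{algorithmic}[1]
\Require $G=(V,E)$, $(x_e)_{e\in E}$, and $\eps\in(0,1)$.
\Ensure a matching $\mathcal M$ of active edges.
\For{$j=0,\dots,N-1$ and each $e=uv\in E$}\Comment{before any arrival}
\State Estimate $A_e(t_j)$ by its empirical value $\hat A_{e,j}$ in $S$ fresh simulations on $G-u$ and $G-v$.
\State Set $\pi_e(t):=\min\{1,\mu_{e,j}/(\hat A_{e,j}+3\delta)\}$ for $t\in(t_j,t_{j+1}]$.
\EndFor
\State $\mathcal M\gets\emptyset$
\For{each arriving vertex $v$ that has an active edge $uv$}
\State If $u$ is unmatched, add $uv$ to $\mathcal M$ with probability $\pi_{uv}(Y_v)$.
\EndFor
\State\Return $\mathcal M$
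\end{algorithmic}
\end{algorithm}

We put $\pi_e(0):=0$. The simulations in phase $j$ stop at time $t_j$, so they use only values of the attenuation functions that are already fixed. The runtime is polynomial.

\begin{proof}[Proof of Theorem~\ref{thm:main} using Lemma~\ref{lem:key}]
Given the earlier phases, $\hat A_{e,j}$ is an average of $S$ independent variables in $[0,2]$ with mean $A_e(t_j)$. By Hoeffding's inequality and a union bound, all estimates have error at most $\delta$, except with probability $2|E|N\sfe^{-S\delta^2/2}\le\delta$. Condition on estimates with this accuracy. They are independent of the actual arrivals.

Let $t\in(t_j,t_{j+1}]$. Since $A_e$ is $2$-Lipschitz,
\begin{equation}\label{eq:estimate}
A_e(t)\le\hat A_{e,j}+3\delta\le A_e(t)+6\delta.
\end{equation}
The first inequality gives $\pi_e(t)A_e(t)\le\mu_{e,j}$. Summing over phases yields $m_e(t)\le Q_e(t_j)\le Q_e(t)$. If $x_e>9/16$ and $t\le2/5$, then $Q_e(t_j)=0$ by Proposition~\ref{prop:analytic}(d), so $\pi_e(t)=0$. The attenuation functions are therefore admissible.

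For $j\ge1$, Lemma~\ref{lem:key} now gives
\[
\mu_{e,j}\le\sup_{[t_{j-1},t_j]}\Phi_e'\le\sup_{[t_{j-1},t_j]}A_e\le A_e(t)+4\delta,
\]
and the final bound is trivial for $j=0$. Combined with \eqref{eq:estimate}, this shows that
\[
\pi_e(t)A_e(t)\ge\min\Bigl\{A_e(t),\ \frac{\mu_{e,j}A_e(t)}{A_e(t)+6\delta}\Bigr\}\ge\mu_{e,j}-6\delta.
\]
Integrating, and using $\Phi_e'\le A_e\le2$ on the last phase, we get
\[
m_e(1)\ge Q_e(1-\delta)-7\delta\ge\astar-9\delta.
\]
After accounting for inaccurate estimates, $\bP[e\in\mathcal M]\ge(\astar-10\delta)x_e\ge(\astar-\eps)x_e$.

It remains to remove $\eps$ from the existence statement. On a fixed instance, there are finitely many deterministic schemes that observe only the arrival order and the active edges. Every RCRS, including Algorithm~\ref{alg}, is a mixture of these. The achievable vectors $(\bP[e\in\mathcal M])_{e\in E}$ thus form a polytope, which is compact. Letting $\eps\to0$ gives an $\astar$-selectable RCRS.
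\end{proof}

\section{Proving Lemma~\ref{lem:key}}\label{sec:key}

We first bound the effect of deleting a vertex, then bound the walk sums that arise, and finally combine the two. Throughout this section, $t$ is fixed and is often omitted. When considering an edge $e=uv$, we write
\[
x:=x_{uv},\qquad a_w:=x_{uw},\qquad b_w:=x_{vw},
\]
and sums over $w$ range over $V\setminus\{u,v\}$. By \eqref{eq:degree},
\begin{equation}\label{eq:ab}
\sum_wa_w\le1-x,\qquad\sum_wb_w\le1-x,\qquad a_w+b_w\le1.
\end{equation}

\subsection{The Effect of Deleting a Vertex}

Fix a vertex $c$. Let $M$ and $M^c$ be the matchings at time $t$ in the runs on $G$ and $G-c$. Call a path $c=z_0,z_1,\dots,z_k$ of even length $k\ge2$ a \textit{flipping path} if
\begin{enumerate}
\item all its edges are active, and $z_{i-1}z_i\in M$ for every odd $i$;
\item $\max\{Y_{z_0},Y_{z_1}\}<Y_{z_2}<\dots<Y_{z_k}\le t$.
\end{enumerate}
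The next lemma is a version of the flipping-sequence argument of \cite{MM24}.

\begin{lemma}\label{lem:flip}
Every $f\in M^c\setminus M$ is the last edge of a flipping path. A given path $z_0,\dots,z_k$ is flipping with probability at most
\[
\frac{2t^{k+1}}{(k+1)!}\prod_{i=1}^kx_{z_{i-1}z_i}.
\]
When $k=2$, the probability is also at most $x_{z_0z_1}x_{z_1z_2}\,\bar m_{z_0z_1}^{z_2}(t)$.
\end{lemma}

\begin{proof}
Let $f'$ be an edge that avoids $c$ and lies in exactly one of $M$ and $M^c$. Let $z$ be its earlier endpoint. The edge survives in both runs, so in the run that rejects it, $z$ was already covered by an earlier edge $f''$. The other run covers $z$ by $f'$, so $f''$ also lies in exactly one matching. If $f''$ avoids $c$, then $z$ is its later endpoint. Otherwise the same reasoning, applied to $f''$, would show that $z$ was matched before the arrival of $f''$ in the run that selects $f'$, which is impossible.

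Start from $f$ and iterate. We obtain edges with decreasing arrival times, alternately in $M^c$ and $M$. The process ends at an edge containing $c$, which must lie in $M$. In reverse order, these edges form a flipping path.

The second condition on a flipping path allows two orders of its $k+1$ vertices, so it has probability $2t^{k+1}/(k+1)!$. Given either order, the edges have distinct later endpoints and are active independently. This proves the first bound.

For $k=2$, condition on $Y_{z_2}=y\le t$. The edge $z_0z_1$ is selected before time $y$ with probability $x_{z_0z_1}m_{z_0z_1}^{z_2}(y)$. Independently, $z_2$ chooses $z_1$ with probability $x_{z_1z_2}$. Integrating over $y$ proves the second bound.
\end{proof}

We use Lemma~\ref{lem:flip} twice. The first use bounds the availability.

\begin{lemma}\label{lem:first}
For any attenuation functions and any edge $e=uv$,
\[
A_e\ge2t-\sum_w(a_wm_{uw}+b_wm_{vw})-\Sigma_e-2\ell\,(L_e-P_2(e)),
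\]
where
\[
\Sigma_e:=\sum_w\Bigl[x(a_w+b_w)\,\bar m_{uv}^w+a_wb_w\,(\bar m_{uw}^v+\bar m_{vw}^u)\Bigr].
\]
\end{lemma}

\begin{proof}
Take $c=v$, and suppose that $uw\in M^v$ for some $w$. There are three cases.
\begin{itemize}
\item $M$ matches $u$ to a vertex other than $v$. This event has probability $\sum_wa_wm_{uw}$.
\item $uv\in M$. Then $uw$ ends a flipping path whose first edge is $vu$. This path must be $v,u,w$.
\item $M$ leaves $u$ unmatched. Then $uw$ ends a flipping path $z_0,\dots,z_k$. Since $M$ covers $z_{k-1}$, we have $z_k=u$.
\end{itemize}
A union bound and Lemma~\ref{lem:flip} give
\[
t-s_u^v\le\sum_w\bigl(a_wm_{uw}+xa_w\bar m_{uv}^w+a_wb_w\bar m_{vw}^u\bigr)
+\sum_{\substack{4\le k\le|V|\\k\text{ even}}}\frac{2t^{k+1}}{(k+1)!}P_k(e).
\]
By Proposition~\ref{prop:analytic}(a),
\[
\frac{2t^{k+1}}{(k+1)!}=\frac3{14}\lambda_kt^{k+1}\le\lambda_k\bar R\le\lambda_k\ell,
\]
so the last sum is at most $\ell(L_e-P_2(e))$. Adding the symmetric bound on $t-s_v^u$ completes the proof.
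\end{proof}

The second use bounds the terms of $\Sigma_e$.

\begin{lemma}\label{lem:second}
If the attenuation functions are admissible, then for every edge $uv$ and vertex $w\notin\{u,v\}$,
\[
\bar m_{uv}^w\le\bar R+\frac{t^4}{180}-\psi(x_{uv})\bar D+P_2(uv)\bar K+\bigl(\psi(x_{uw})+\psi(x_{vw})\bigr)W.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:flip} with $c=w$ and $f=uv$. The possible paths of length two are $w,u,v$ and $w,v,u$. By \eqref{eq:degree}, the walks of any fixed length from $w$ have total weight at most $1$. Hence the paths of length $k$ that end with the edge $uv$ have total weight at most $x_{uv}$. Dividing by $x_{uv}$, we obtain for every time $y$ that
\begin{equation}\label{eq:second}
m_{uv}^w(y)\le m_{uv}(y)+x_{uw}\bar m_{uw}^v(y)+x_{vw}\bar m_{vw}^u(y)+\sum_{k\ge4\text{ even}}\frac{2y^{k+1}}{(k+1)!}.
\end{equation}
We integrate this over $[0,t]$, one term at a time.

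By admissibility and \eqref{eq:Qupper}, the first term contributes at most $\bar R-\psi(x_{uv})\bar D+L_{uv}\bar K$. Lemma~\ref{lem:walks}(a) below and Proposition~\ref{prop:analytic}(a) give
\[
L_{uv}\bar K\le(P_2(uv)+0.02)\bar K\le P_2(uv)\bar K+0.00255\,t^4.
\]
The last term of \eqref{eq:second} contributes at most $2(\cosh1-\frac{37}{24})t^4\le0.00283\,t^4$. The two multiples of $t^4$ sum to at most $t^4/180$.

For the middle terms, we claim that $x_f\int_0^t\bar m_f^T(y)\,dy\le\psi(x_f)W$ for every $T$ and every edge $f$ of $G-T$. By \eqref{eq:m}, $m_f^T(y)\le y^2$, which proves the claim when $x_f\le9/16$. If $x_f>9/16$, then admissibility gives $m_f^T(y)\le\max\{y^2-\theta^2,0\}$ with $\theta=2/5$. The integral then vanishes for $t\le\theta$. For $t>\theta$, it is at most
\[
\int_\theta^t(t-y)(y^2-\theta^2)\,dy=\Bigl(1-\frac\theta t\Bigr)^3\Bigl(1+\frac{3\theta}t\Bigr)W
\le(1-\theta)^3(1+3\theta)W\le\frac9{16}W.
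\]
Here we used that $(1-z)^3(1+3z)$ is decreasing on $[0,1]$ and equals $0.4752$ at $z=2/5$.
\end{proof}

\subsection{Bounding the Walk Sums}

The cutoff $9/16$ in $\psi$ is chosen so that all $a,b\ge0$ with $a+b\le1$ satisfy
\begin{equation}\label{eq:psi}
(a+b)(\psi(a)+\psi(b))\ge4ab.
\end{equation}
This is the AM--GM inequality when $a,b\le9/16$. If $a>9/16$, then
\[
\psi(a)+\psi(b)=\tfrac9{16}+b=4b(1-b)+(2b-\tfrac34)^2\ge4b(1-b),
\]
and \eqref{eq:psi} follows from $(a+b)(1-b)\ge a$. The case $b>9/16$ is symmetric.

For $e=uv$, define
\[
\sigma_e:=\sum_w\bigl(a_w\psi(a_w)+b_w\psi(b_w)\bigr).
\]
Postponing the other edges at $u$ and $v$ releases capacity $\sigma_eD$. The next lemma shows that $\sigma_e$ controls both the loss of $e$ and the extra capacity used by its neighbors when they get ahead. It concerns only the fractional matching.

\begin{lemma}\label{lem:walks}
Every edge $e=uv$ satisfies the following.
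\begin{enumerate}
\item[(a)] $L_e\le\Lambda\sigma_e/2$ \ and \ $L_e\le P_2(e)+0.02\le0.52$.
\item[(b)] $\sum_w(a_wL_{uw}+b_wL_{vw})\le\Lambda\bigl(\sigma_e+\frac12x^2(1-x)\bigr)$.
\item[(c)] $P_2(uw)+P_2(vw)\le2/3$ for every $w\notin\{u,v\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_T$ be the symmetric matrix $(x_{wz})$ restricted to $V\setminus T$. By \eqref{eq:degree}, row $w$ of any positive power of $X_T$ has sum at most $1-\sum_{c\in T}x_{wc}$. We will also use $z(1-z)\le\min\{\psi(z),1/4\}$ for $z\in[0,1]$.

(a) Since $\psi(z)\le z$, inequality \eqref{eq:psi} implies $a\psi(a)+b\psi(b)\ge2ab$. Thus $P_2(e)=\sum_wa_wb_w\le\sigma_e/2$. By \eqref{eq:ab}, we also have $P_2(e)\le\sum_w(a_w+b_w)/4\le1/2$. For $k\ge4$, put $C=X_{\{u,v\}}^{k-2}$. Then
\[
P_k(e)=\sum_{w,z}a_wC_{wz}b_z\le\frac12\sum_{w,z}C_{wz}(a_w^2+b_z^2)
\le\frac12\sum_w\bigl(a_w^2(1-a_w)+b_w^2(1-b_w)\bigr).
\]
The right-hand side is at most $\min\{\sigma_e/2,1/4\}$. Both claims follow because $\sum_k\lambda_k\le0.08$.

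(b) Fix an even $k\ge2$ and put $C=X_{\{u\}}^{k-1}$. Then $P_k(uw)\le\sum_{z\ne u}x_{uz}C_{zw}$. We separate the term $z=v$, and use $a_wa_z\le(a_w^2+a_z^2)/2$ and $a_wx\le a_w^2+x^2/4$. This gives
\begin{align*}
\sum_wa_wP_k(uw)
&\le\sum_wa_w^2\sum_{z\ne u,v}C_{wz}+\sum_wC_{wv}\Bigl(a_w^2+\frac{x^2}4\Bigr)\\
&\le\sum_wa_w^2(1-a_w)+\frac{x^2(1-x)}4
\le\sum_wa_w\psi(a_w)+\frac{x^2(1-x)}4.
\end{align*}
Add the symmetric bound at $v$, and sum over $k$ with the weights that define $L$.

(c) For a vertex $z$, put $p=x_{wz}$ and $q=x_{uz}+x_{vz}$. Then $p+q\le1$ by \eqref{eq:degree} at $z$, so $9pq\le(4p+q)(p+q)\le4p+q$. Summing over $z$ gives $9(P_2(uw)+P_2(vw))\le4+2$.
\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Fix $e=uv$, and abbreviate
\[
P:=P_2(e),\qquad r:=\psi(x),\qquad p_w:=\psi(a_w)+\psi(b_w),\qquad Z:=\sum_w(a_w+b_w)\le2(1-x).
\]
We bound the terms in Lemma~\ref{lem:first}. Admissibility, \eqref{eq:Qupper} and Lemma~\ref{lem:walks}(b) give
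\begin{equation}\label{eq:load}
\sum_w(a_wm_{uw}+b_wm_{vw})\le2(1-x)R-\sigma_e(D-\Lambda K)+\tfrac12x^2(1-x)\Lambda K.
\end{equation}

Next we apply Lemma~\ref{lem:second} to each term of $\Sigma_e$ that has a nonzero coefficient. Using Lemma~\ref{lem:walks}(c) and $\ell=\bar R+t^4/180+\bar K/3$, we get
\begin{align*}
\Sigma_e\le{}&xZ\Bigl(\bar R+\frac{t^4}{180}-r\bar D+P\bar K\Bigr)+xW\sum_w(a_w+b_w)p_w\\
&+\sum_wa_wb_w\bigl(2\ell-p_w\bar D+(p_w+2r)W\bigr).
\end{align*}
We have $\sum_w(a_w+b_w)p_w\le\sigma_e+2P\le\frac9{16}Z+2P$. Also,
\[
\bar R+\frac{t^4}{180}+\frac9{16}W\le\bar R+\frac{t^4}{19}=R-g.
\]
Since $Z\le2$ and $r\le x$, the terms proportional to $xP$ total at most $xP(2\bar K+4W)=4xPd$. Therefore
\begin{equation}\label{eq:Sigma}
\Sigma_e\le xZ(R-g-r\bar D)+2P\ell-(\bar D-W)\sum_wa_wb_wp_w+4xPd.
\end{equation}
By Proposition~\ref{prop:analytic}(a), $R-g\ge\bar R\ge r\bar D$. We may thus replace $Z$ by $2(1-x)$ to obtain
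\begin{align}
xZ(R-g-r\bar D)&\le2x(R-g)-2x^2\bar R-2x(1-x)r\bar D\nonumber\\
&\le2x(R-g)-2x^2(1-x)(\bar R+\bar D).\label{eq:own}
\end{align}
The second step is equivalent to $x^2\bar R\ge(1-x)(x-r)\bar D$. This is trivial when $x\le9/16$, since then $r=x$. Otherwise it follows from $(1-x)\bar D\le\frac9{16}\bar D\le\bar R$ and $x-r\le x^2$.

Substitute \eqref{eq:load}, \eqref{eq:Sigma} and \eqref{eq:own} into Lemma~\ref{lem:first}. Since $R'=2t-2R$ and $H'=-2g$, the result is
\begin{equation}\label{eq:combined}
A_e\ge R'-xH'+\bigl[\sigma_e(D-\Lambda K)-2L_e\ell\bigr]+\mathcal E,
\end{equation}
where
\[
\mathcal E:=2x^2(1-x)\Bigl(\bar R+\bar D-\frac{\Lambda K}4\Bigr)+(\bar D-W)\sum_wa_wb_wp_w-4xPd.
\]
By Lemma~\ref{lem:walks}(a) and both inequalities of Proposition~\ref{prop:analytic}(b), the bracket in \eqref{eq:combined} is at least
\[
2L_e\Bigl(\frac D\Lambda-K-\ell\Bigr)\ge L_eK'.
\]
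Finally, Proposition~\ref{prop:analytic}(c) and $Z\le2(1-x)$ give
\[
\mathcal E\ge d\sum_w\Bigl(3x^2(a_w+b_w)+\frac13a_wb_wp_w-4xa_wb_w\Bigr).
\]
Each summand is nonnegative. Indeed, by AM--GM and \eqref{eq:psi}, its first two terms total at least $2x\sqrt{a_wb_w(a_w+b_w)p_w}\ge4xa_wb_w$. Hence $\mathcal E\ge0$, and $A_e\ge R'-xH'+L_eK'=\Phi_e'$.
\end{proof}

\appendix
\section{Deferred Proofs}\label{app}

\subsection{Closed Forms}

Integrating $R'=2t-2R$ twice gives $\bar R=(t^2-R)/2$ and $\int_0^t\bar R=(t^3/3-\bar R)/2$. It follows that
\[
H(t)=\gamma(1)-\gamma(t),\qquad
\gamma(t):=3\bar R(t)-\frac{t^3}3-\frac{2t^5}{95},\qquad
\bar\gamma(t)=\frac{t^3}2-\frac32\bar R(t)-\frac{t^4}{12}-\frac{t^6}{285}.
\]
On $(\tau,1]$ we have
\[
K'=0.96-1.44t\ge-0.48,\qquad
\bar K(t)=\frac2{405}+\frac8{243}-\frac6{25}\,t(1-t)^2.
\]
Every numerical value below is an evaluation of these formulas.

Since $R(0)=R'(0)=0$ and $R''=2\sfe^{-2t}$ is decreasing, both $R/t^2$ and $\bar R/t^3$ are decreasing. In particular,
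\begin{equation}\label{eq:Rbar}
\tfrac3{14}t^3\le\bar R(1)\,t^3\le\bar R(t)\le\tfrac13t^3.
\end{equation}
The function $g'=R'-R-4t^3/19$ is concave, with $g'(0)=0$ and $g'(1)>0.08$. Hence $g$ is nonnegative and nondecreasing, and $H$ is nonnegative and nonincreasing. We record
\begin{gather*}
0.15<R(\tau)<0.15001,\qquad0.2524<H(\tau)<0.2525,\\
2g(\tau)>0.248,\qquad2g(0.8)>0.519.
\end{gather*}

\subsection{Proof of Proposition~\ref{prop:analytic}}

\textbf{Part (a).} On $[0,\tau]$ we have $D\le\frac53R(\tau)<H(\tau)\le H$ and $\frac9{16}D=\frac{15}{16}R$. On $(\tau,1]$ we have $D=H$ and $\frac9{16}H\le\frac9{16}H(\tau)<R(\tau)\le R$. The ratio $K/t^3$ equals $81/160$ on $(0,\tau]$. On $[\tau,1]$ it is largest at $t=(4-\sqrt7)/3$, where it is below $0.508$. The bound on $\bar R$ is \eqref{eq:Rbar}.

\textbf{Part (b).} On $[0,\tau]$ we have $D\ge\frac53R(\tau)t^2/\tau^2\ge1.26t^2$. With $\kappa=81/160$, \eqref{eq:Rbar} gives
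\[
K+\frac{K'}2+\ell\le t^2\Bigl[\frac{3\kappa}2+\Bigl(\kappa+\frac13\Bigr)\tau+\Bigl(\frac1{180}+\frac\kappa{12}\Bigr)\tau^2\Bigr]\le1.15t^2.
\]
Since $1.15\Lambda<1.26$ and $K',\ell\ge0$ on this interval, both inequalities follow.

On $(\tau,1]$ we have $D=H$. The function $H-\Lambda K$ vanishes at $1$ and has derivative $-(2g+\Lambda K')$. For $t\le0.8$, we have $2g>0.248$ and $\Lambda K'>-0.208$. For $t\ge0.8$, we have $2g>0.519$ and $\Lambda K'\ge-0.5184$. The derivative is thus negative, and $H\ge\Lambda K$.

It remains to show that $\Psi_0:=H-\Lambda(K+K'/2+\ell)$ is nonnegative on $(\tau,1]$. In the following table, the first column uses the right derivative of $K$. The last row is rounded down, and the other rows are rounded to five places.
\[
\begin{array}{c|rrrrrrr}
t&4/9&0.5&0.6&0.7&0.8&0.9&1\\\hline
\bar R&0.02377&0.03303&0.05470&0.08335&0.11953&0.16368&0.21617\\
\bar K&0.00494&0.00786&0.01482&0.02274&0.03018&0.03570&0.03786\\
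\ell&0.02563&0.03600&0.06036&0.09226&0.13186&0.17922&0.23434\\
K+K'/2&0.20444&0.18000&0.12480&0.05520&-0.02880&-0.12720&-0.24000\\
H&0.25245&0.23735&0.20365&0.16193&0.11310&0.05852&0\\\hline
\Psi_0&0.0039&0.0040&0.0036&0.0026&0.0017&0.0023&0.0061
\end{array}
\]
On this interval $g'\ge0$ and $R'>0.588$, so
\[
\Psi_0''=-2g'+\Lambda\Bigl(1.44-R'-\frac{t^2}{15}-\frac{K'}3\Bigr)\le1.08\,(1.44-0.588+0.16)<1.1.
\]
Between consecutive columns, $\Psi_0$ therefore lies at most $1.1\cdot(0.1)^2/8<0.0014$ below its chord. Every tabulated value of $\Psi_0$ is at least $0.0017$, so $\Psi_0>0$.

\textbf{Part (c).} Define
\[
\Psi_1:=\bar D-W-\frac d3,\qquad\Psi_2:=\bar R+\bar D-\frac{\Lambda K}4-3d.
\]
Both functions are continuous. On $[0,\tau]$ we have
\[
\bar R\ge\tfrac3{14}t^3,\qquad\bar D=\tfrac53\bar R\ge\tfrac5{14}t^3,\qquad W\le d\le0.066t^3,\qquad\Lambda K/4\le0.137t^3,
\]
so $\Psi_1,\Psi_2\ge0$ there. On $[\tau,1]$ both functions are concave. Indeed, using $R'<0.865$ and $2.16t-3t^2\le0.3888$,
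\begin{align*}
\Psi_1''&=-2g-\tfrac43t^2-\tfrac16K'\le-0.248+0.08<0,\\
\Psi_2''&=R'-2g-1.0512+2.16t-3t^2\le0.865-0.248-1.0512+0.3888<0.
\end{align*}
It thus suffices to check $t=1$. We have
\[
\bar D(1)=\tfrac53\bar R(\tau)+(1-\tau)\gamma(1)-\bar\gamma(1)+\bar\gamma(\tau)>0.119
\qquad\text{and}\qquad\bar K(1)<0.038.
\]
Hence
\[
\Psi_1(1)>0.119-\tfrac19-\tfrac{0.038}6>0,\qquad
\Psi_2(1)>0.216+0.119-0.25-0.057>0.
\]

\textbf{Part (d).} The derivative of $R-xH+LK$ is $R'+2xg+LK'$. On $[0,2/3]$, each of these terms is nonnegative. On $[2/3,1]$, we have $R'>0.73$ and $LK'>-0.25$. Finally, $R(2/5)<0.125$, $H(2/5)>0.26$ and $K(2/5)=0.0324$. For $x>9/16$, the value at $2/5$ is therefore below $0.125-0.146+0.017<0$. \qed

\begin{thebibliography}{FTWWZ21}

\bibitem[AGM15]{AGM15}
M.~Adamczyk, F.~Grandoni, and J.~Mukherjee.
Improved approximation algorithms for stochastic matching. In \emph{ESA}, 2015.

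\bibitem[CHLT25]{CHLT25}
Z.~Chen, Z.~Huang, D.~Li, and Z.~G. Tang.
Prophet secretary and matching: the significance of the largest item. In \emph{SODA}, 2025. arXiv:2411.01191.

\bibitem[EFGT22]{EFGT22}
T.~Ezra, M.~Feldman, N.~Gravin, and Z.~G. Tang.
Prophet matching with general arrivals. \emph{Mathematics of Operations Research}, 47(2):878--898, 2022.

\bibitem[FSZ21]{FSZ21}
M.~Feldman, O.~Svensson, and R.~Zenklusen.
Online contention resolution schemes with applications to Bayesian selection problems. \emph{SIAM Journal on Computing}, 50(2), 2021.

\bibitem[FTWWZ21]{FTWWZ21}
H.~Fu, Z.~G. Tang, H.~Wu, J.~Wu, and Q.~Zhang.
Random order vertex arrival contention resolution schemes for matching, with applications. In \emph{ICALP}, LIPIcs 198, 68:1--68:20, 2021.

\bibitem[LS18]{LS18}
E.~Lee and S.~Singla.
Optimal online contention resolution schemes via ex-ante prophet inequalities. In \emph{ESA}, 2018.

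\bibitem[Ma14]{Ma14}
W.~Ma.
Improvements and generalizations of stochastic knapsack and multi-armed bandit approximation algorithms. In \emph{SODA}, 2014.

\bibitem[MM24]{MM24}
C.~MacRury and W.~Ma.
Random-order contention resolution via continuous induction: tightness for bipartite matching under vertex arrivals. In \emph{STOC}, 2024. arXiv:2310.10101.

\bibitem[MMG23]{MMG23}
C.~MacRury, W.~Ma, and N.~Grammel.
On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. In \emph{SODA}, 1995--2014, 2023.

\bibitem[MMN24]{MMN24}
W.~Ma, C.~MacRury, and P.~Nuti.
Online matching and contention resolution for edge arrivals with vanishing probabilities. arXiv:2406.14506, 2024.

\bibitem[MNV26]{MNV26}
C.~MacRury, P.~Nuti, and J.~Vondr\'ak.
Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939, 2026.

\bibitem[PRSW22]{PRSW22}
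T.~Pollner, M.~Roghani, A.~Saberi, and D.~Wajc.
Improved online contention resolution for matchings and applications to the gig economy. In \emph{EC}, 2022.

\bibitem[PT26]{PT26}
B.~Peng and Z.~G. Tang.
Harmonic Ranking for edge-weighted oblivious matching. arXiv:2608.12176, 2026.

\end{thebibliography}

\end{document}
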